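# Sharp Fujita and Liouville criteria for arbitrary Lévy operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be any Lévy operator on $\mathbb R^N$. We give a necessary and sufficient integral test, in terms of the symbol of $L$, for the blow-up of all positive solutions of $\partial_tu=Lu+u^p$. A second test decides whether $-Lu\ge u^p$ has a positive solution. No symmetry, scaling, moment or regularity assumption is made. Both tests extend to the exterior Dirichlet problem in half-spaces, for a class containing all symmetric Lévy operators, and in convex cones for heavy-tailed operators.

## 1. Introduction

Let $Y$ be a Lévy process in $\mathbb R^N$ with $Y_0=0$ and $\mathbb Ee^{i\xi\cdot Y_t}=e^{-t\psi(\xi)}$. Its forward operator, the generator of $-Y$, is
$$Lu(x)=\operatorname{tr}(AD^2u)-b\cdot\nabla u+\int\big(u(x-y)-u(x)+\mathbf 1_{|y|<1}\,y\cdot\nabla u(x)\big)\,\nu(dy).$$
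Here $A\ge0$ and $\int\min(1,|y|^2)\,\nu(dy)<\infty$. Every Lévy operator arises this way. Let $\Omega$ be a nonempty open convex cone, possibly $\mathbb R^N$. We study
$$\partial_tu=Lu+f(u)\ \text{ in }(0,\infty)\times\Omega,\qquad u=0\ \text{ outside }\Omega,\qquad u(0)=u_0\ge0, \tag{1}$$
$$-Lu\ge f(u)\ \text{ in }\Omega,\qquad u\ge0\ \text{ in }\mathbb R^N. \tag{2}$$
The Fujita problem asks when (1) has a nontrivial global solution. The Liouville problem asks when (2) has a nontrivial solution.

### 1.1 Previous results

Take $f(u)=u^p$ unless stated otherwise.

**Problem (1) in $\mathbb R^N$.** For $L=-(-\Delta)^{\beta/2}$, $0<\beta\le2$, all positive solutions blow up exactly when $p\le1+\beta/N$ (Fujita, Hayakawa, Kobayashi–Sirao–Tanaka, Sugitani; see [Fu, Su, We]). Laister and Sierżęga [LS] obtained a dichotomy for this operator with more general $f$. See [X1] for $\Delta-(-\Delta)^{\beta/2}$.

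For $Lu=J*u-u$, García-Melián and Quirós [GQ] treated compactly supported $J$. Alfaro [Al] treated bounded radial $J$ with $1-\widehat J(\xi)\sim a|\xi|^\beta$. Khomrutai, Manui and Schikorra [KMS] found kernels for which the critical exponent admits global solutions.

For abstract semigroups there are sufficient conditions for blow-up [LSZ, MP]. The critical result of [MP] needs symmetry, conservation of mass and two-sided heat kernel bounds. On weighted graphs there is a volume test for blow-up, whose converse needs a heat kernel hypothesis [GHHS].

**Problem (1) with a boundary.** For the Laplacian, cones are classical [LM]. Hisa [Hi] studied solvability for the Dirichlet fractional Laplacian in smooth sets. Alfaro and Kavian [AK] found the exponent $1+\beta/(N+1)$ for solutions on $\mathbb R^N$ that are odd in $x_N$, when $\psi\sim a|\xi|^\beta$. For nonlocal $L$ this is a different problem from (1).

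**Problem (2).** For operators comparable to $-(-\Delta)^s$, see [FQ]. Birindelli, Du and Galise [BDG] proved nonexistence in a half-space for $p\le\frac{N+s}{N-s}$, extending a result of Nornberg, dos Prazeres and Quaas. Their operators are symmetric and $2s$-stable, with a bounded spectral density that is bounded below on an open set. They proved sharpness for the fractional Laplacian. Later work treats sums of one-dimensional fractional Laplacians [X2] and, in $\mathbb R^N$, kernels with a one-sided bound [X3], the mixed operator [X4], and an integral dichotomy for the fractional Laplacian [X5].

To my knowledge, no necessary and sufficient condition was known for either problem with a general Lévy operator, even in $\mathbb R^N$.

### 1.2 The result

We allow $f(u)=uF(u)$, where $F(0)=0$, $F>0$ on $(0,\infty)$, and for some $0<\alpha\le\alpha'$,
$$\lambda^{\alpha}F(u)\le F(\lambda u)\le\lambda^{\alpha'}F(u)\qquad(\lambda\ge1,\ u>0). \tag{3}$$
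Then $f$ is increasing and superadditive, and
$$f(y)-f(z)\le(1+\alpha')(y-z)F(y)\qquad(0\le z\le y). \tag{4}$$

Functions on $\Omega$ are Borel and are extended by zero. The Dirichlet semigroup and its Green operator are
$$P_tg(x)=\mathbb E\big[g(x-Y_t);\ x-Y_s\in\Omega\text{ for all }s\le t\big],\qquad G=\int_0^\infty P_t\,dt.$$
A *global supersolution* of (1) is an a.e. finite $u\ge0$ with
$$u(t)\ge P_tu_0+\int_0^tP_{t-s}f(u(s))\,ds\quad\text{a.e. in }(0,\infty)\times\Omega.$$
It is a *solution* if equality holds. A *solution of* (2) is an a.e. finite $u\ge0$ with $u\ge Gf(u)$ a.e. in $\Omega$. Nonnegative classical supersolutions satisfy these inequalities, by Dynkin's formula on an exhaustion of $\Omega$. For bounded $u_0$, nonexistence of a global solution means blow-up in $L^\infty$ in finite time.

Fix $\omega$ with $\overline B(\omega,1)\subset\Omega$. Put
$$\tau_x=\inf\{t\ge0:x+Y_t\notin\Omega\},\qquad S_x(t)=\mathbb P(\tau_x>t),\qquad S=S_\omega,$$
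$$V(t)=\big|\{|\xi|\le1:\ t\operatorname{Re}\psi(\xi)\le1\}\big|,\qquad W(t)=\big|\{|\xi|\le1:\ t|\psi(\xi)|\le1\}\big|.$$
We also use Pruitt's function [Pr]
$$H(r)=\frac{\operatorname{tr}A}{r^2}+\int\min\Big(1,\frac{|y|^2}{r^2}\Big)\nu(dy)+\frac1r\Big|b+\int_{1\le|y|<r}y\,\nu(dy)\Big|.$$

**Theorem.** *Assume one of the following.*

- **(A)** $\Omega=\mathbb R^N$ *and $L$ is arbitrary. Here $S\equiv1$.*
- **(B)** $\Omega=\{x_N>0\}$, *and the last coordinate $Z$ of $Y$ satisfies $\limsup_{t\to\infty}\mathbb P(Z_t<0)<1$.*
- **(C)** $\Omega\ne\mathbb R^N$, *and $\nu(r\omega+\Omega)\ge cH(r)>0$ for some $c>0$ and all $r\ge1$.*

**(i)** *If*
$$\int_1^\infty F\big(S(t)V(t)\big)\,dt=\infty,$$
*then (1) has no global supersolution unless $u_0=0$ a.e. If the integral is finite, then for each compact $E\subset\Omega$ there is $\varepsilon>0$ such that every $0\le u_0\le\varepsilon\mathbf 1_E$ gives a global solution, with $u(t)\le2P_tu_0$.*

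**(ii)** *If*
$$\int_1^\infty F\big(t\,S(t)W(t)\big)\,dt=\infty,$$
*then every solution of (2) vanishes a.e. in $\Omega$. If the integral is finite, then (2) has a bounded solution that is positive in $\Omega$ and zero outside.*

*In case* (B), *moreover,*
$$S(t)\asymp\exp\Big(-\int_1^t\mathbb P(Z_s<0)\,\frac{ds}s\Big)\qquad(t\ge1). \tag{5}$$

Condition (B) holds whenever $Z$ is symmetric, or centred with finite variance. It cannot be dropped (Section 6). Light-tailed operators in cones narrower than a half-space are not covered.

### 1.3 Consequences for $f(u)=u^p$

**Symmetric operators in a half-space.** If $Z$ is symmetric and nonzero, then $\mathbb P(Z_s<0)=\frac12+O(s^{-1/2})$ by (13) below. Hence $S\asymp t^{-1/2}$, whatever the tails. So if $V\asymp t^{-d}$ with $d>0$, the blow-up range is
$$p\le1+\frac1d\ \text{ in }\mathbb R^N,\qquad p\le1+\frac1{d+1/2}\ \text{ in the half-space}.$$
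For $L=-\sum_i(-\partial_i^2)^{\beta_i/2}$ one has $d=\sum_i1/\beta_i$, and the orientation of the half-space is irrelevant. For the operators of [AK], the Dirichlet exponent is $1+\beta/(N+\beta/2)$. This exceeds the exponent for odd solutions when $\beta<2$.

**Stable operators.** Let $Y$ be strictly $\beta$-stable with $\operatorname{Re}\psi\asymp|\xi|^\beta$. The spectral measure may be singular and nonsymmetric. Then $S\asymp t^{-\gamma}$ in each of these cases:

- in $\mathbb R^N$, with $\gamma=0$;
- in the half-space, with $\gamma=\mathbb P(Z_1<0)$, provided this is less than $1$;
- in any convex cone with $\nu(\Omega)>0$, with some $\gamma\in[0,1)$ (Section 5.3).

All positive solutions of (1) blow up if and only if $p\le1+\beta/(N+\beta\gamma)$. Problem (2) has only the trivial solution if and only if $p(N+\beta\gamma-\beta)\le N+\beta\gamma$. In particular, the exponent $\frac{N+s}{N-s}$ of [BDG] is valid and sharp for every nondegenerate symmetric $2s$-stable operator.

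**The critical exponent can fall on either side.** Let $Lu=J*u-u$ in $\mathbb R^N$, where $J$ is a probability density with $\operatorname{Re}\psi\asymp|\xi|^\beta\log^\theta(1/|\xi|)$ near $0$. Then $V\asymp(t\log^\theta t)^{-N/\beta}$ for large $t$. So $p=1+\beta/N$ is in the blow-up range exactly when $\theta\le1$; compare [KMS].

### 1.4 Method

The starting point is the idea of [AK]. Low frequencies determine the size of the linear solution at a point that moves with its mass. In the critical case, this is played against a bounded moment with respect to the harmonic function $x_N$.

Here there is no reflection formula, and no natural moving point. We instead control the Fourier transform of the killed solution by stopping the martingale $e^{i\xi\cdot Y_t+t\psi(\xi)}$ at the exit time. Plancherel's formula then gives the size of the solution where its mass lies, without locating that mass. A limit of normalized survival probabilities replaces $x_N$.

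## 2. Survival probabilities and the weight $h$

Let $P_t^*g(x)=\mathbb E[g(x+Y_t);\tau_x>t]$. Hunt's switching identity [Be, Theorem II.5] states that
$$\int g_1\,P_tg_2\,dx=\int g_2\,P_t^*g_1\,dx\qquad(g_1,g_2\ge0).$$
In particular, $\int P_tg\,dx=\int g(x)S_x(t)\,dx$. Define
$$\sigma_t(x)=\frac1t\int_0^\infty e^{-s/t}S_x(s)\,ds=1-\mathbb Ee^{-\tau_x/t}.$$
This is positive in $\Omega$ and zero outside. Directly from the definition, for $\lambda>0$,
$$(1-e^{-\lambda})S_x(\lambda t)\le\sigma_t(x),\qquad \mathbb E[\tau_x\wedge\lambda t]\le e^\lambda t\,\sigma_t(x),\qquad P_s^*\sigma_t\le\sigma_t. \tag{6}$$

Write $x\preceq y$ if $y-x\in\overline\Omega$. Since $\Omega+\overline\Omega\subset\Omega$, the quantities $\tau_x$, $S_x(t)$ and $\sigma_t(x)$ are nondecreasing for $\preceq$. Also, $|y|\le r$ implies $r\omega\pm y\in\Omega$.

**Proposition 1.** *In each of the cases* (A), (B), (C), *we have $S>0$ and:*

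- **(S1)** *For each $x\in\Omega$ and all $t\ge1$, $\ \sigma_t(x)\le C_xS(t)$ and $S_x(3t)\ge c_xS(t)$, with $c_x>0$.*
- **(S2)** *For all $x\in\Omega$ and $1\le t\le T$, $\ \sigma_t(x)/S(t)\le C\,\sigma_T(x)/S(T)$.*

This is trivial in case (A). The other cases are proved in Section 5. Sections 3 and 4 use only (S1) and (S2).

A compact subset of $\Omega$ lies between two positive multiples of $\omega$ for $\preceq$. So (S1) is uniform on compact sets. Put
$$h=\liminf_{T\to\infty,\ T\in\mathbb N}\ \frac{\sigma_T}{S(T)}.$$
By (S1), $h$ is locally bounded in $\Omega$. By Fatou's lemma, (6) and (S2),
$$P_s^*h\le h,\qquad \sigma_t\le C\,S(t)\,h\quad(t\ge1). \tag{7}$$

Since $P_t$ need not have a density, we use an adapted norm. For $g\ge0$ on $\Omega$, set
$$g^\#(x)=\sup_{z\in B(\omega,1)}g(x-z),\qquad \|g\|=\sup g+\int g^\#h\,dx.$$
The function $g^\#$ is lower semicontinuous and vanishes outside $\Omega$. The norm is monotone, countably subadditive and continuous along increasing sequences. It is finite for bounded $g$ with compact support in $\Omega$.

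If $z\in B(\omega,1)$ and $x-z-Y_s\in\Omega$, then $x-Y_s\in\Omega$. This gives the first inequality below, and (7) then gives the second:
$$(P_tg)^\#\le P_t(g^\#),\qquad \|P_tg\|\le\|g\|. \tag{8}$$
The same holds for averages of the $P_t$.

## 3. The size of the linear solution

Fix $0\le\eta\in C_c^\infty((\frac12,2))$ with $\int\eta=1$, and let $\overline P_t=\int\eta(r)P_{rt}\,dr$. We treat two cases together:
$$(Q_t,q,\mathcal V)=(P_t,\operatorname{Re}\psi,V)\qquad\text{or}\qquad(Q_t,q,\mathcal V)=(\overline P_t,|\psi|,W).$$
The function $a(t)=S(t)\mathcal V(t)$ is positive and nonincreasing, but it may drop abruptly. To deal with this, fix an integer $M\ge1+2/\alpha$ and set
$$a_j=a(2^j),\qquad m_j=\max_{0\le i\le j}2^{-M(j-i)}a_i\qquad(j\ge0).$$
Call $i$ a *record* if $m_i=a_i$.

**Lemma 2.** *For $k\in\{0,1\}$, the following are all finite or all infinite:*
$$\int_1^\infty F(t^ka(t))\,dt,\qquad \sum_j2^jF(2^{kj}m_j),\qquad \sum_{i\text{ record}}2^iF(2^{ki}a_i).$$

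*Proof.* By monotonicity of $a$ and (3), the integral converges together with $\sum_j2^jF(2^{kj}a_j)$. This series lies between the two displayed sums.

Given $j$, let $i\le j$ be the last record; it exists because $0$ is a record. Then $m_j=2^{-M(j-i)}a_i$. Since $(M-k)\alpha\ge2$, (3) gives
$$2^jF(2^{kj}m_j)\le2^{-(j-i)}\,2^iF(2^{ki}a_i).$$
So the first sum is at most twice the second. ∎

**Lemma 3 (upper bound).** *For $g\ge0$ and $2^j\le t\le2^{j+1}$, we have $\sup Q_tg\le Cm_j\|g\|$.*

*Proof.* For a finite measure $\mu$, write $\widehat\mu(\xi)=\int e^{i\xi\cdot y}\mu(dy)$. We use Esseen's inequality
$$\sup_x\mu(B(x,1))\le C\int_{|\xi|\le1}|\widehat\mu|\,d\xi.$$
It follows by testing $\mu$ against translates of a nonnegative Schwartz function that is at least $1$ on $B(0,1)$ and has Fourier support in $B(0,1)$.

Now $g(y)$ is at most the average of $g^\#$ over $B(y+\omega,1)$. By Fubini's theorem,
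$$\sup(\mu*g)\le C\int g^\#dx\int_{|\xi|\le1}|\widehat\mu|\,d\xi. \tag{9}$$

Ignoring the killing after time $t/4$ gives $Q_tg\le\mu*P_{t/4}g$. Here $\mu$ is a probability measure with, in the two cases,
$$\widehat\mu=e^{-3t\psi/4}\qquad\text{or}\qquad\widehat\mu=\int\eta(r)e^{-(r-1/4)t\psi}\,dr.$$
In both cases $|\widehat\mu|\le C(1+tq)^{-M-1}$. In the second case this follows by integrating by parts, since $\operatorname{Re}\psi\ge0$.

By (8), (6) and (7),
$$\int(P_{t/4}g)^\#dx\le\int g^\#(x)S_x(t/4)\,dx\le CS(t)\|g\|.$$
Split the unit ball into the sets $\{q\le2^{-j}\}$, $\{2^{-i-1}<q\le2^{-i}\}$ for $0\le i<j$, and $\{q>1\}$. Since $\mathcal V(1)>0$, the last set can be absorbed into the term $i=0$ below:
$$S(t)\int_{|\xi|\le1}(1+tq)^{-M-1}d\xi\le C\sum_{i=0}^j2^{-(M+1)(j-i)}S(2^i)\mathcal V(2^i)\le 2Cm_j.$$
Apply (9) to $P_{t/4}g$. ∎

Call $\phi$ a *bump* if $\phi=\varepsilon\mathbf 1_E$, where $\varepsilon>0$ and $E\subset\Omega$ is compact, has positive measure, and lies in some ball $B(x_0,\frac14)$. Every nonnegative function on $\Omega$ that is not a.e. zero dominates a bump. Constants may now depend on $\phi$.

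**Lemma 4 (lower bound).** *For each bump $\phi$ there are $n\in\mathbb N$ and $c>0$ such that*
$$\int(Q_t\phi)^2h\,dx\ge c\,a_{j+n}\qquad(j\ge0,\ 2^j\le t\le2^{j+1}).$$

*Proof.* Let $s\in[t/2,2t]$ and $w_s=\sigma_t\,P_s\phi$. By the switching identity,
$$\widehat{w_s}(\xi)=\int\phi(x)\,\mathbb E\big[e^{i\xi\cdot(x+Y_s)}D_x\big]dx,\qquad D_x=\sigma_t(x+Y_s)\mathbf 1_{\{\tau_x>s\}}\in[0,1].$$
For $x\in E$, the Markov property, (6) and (S1) give
$$\mathbb ED_x\ge(1-e^{-1})S_x(s+t)\ge cS(t).$$
In particular $\widehat{w_s}(0)\ge cS(t)$.

Let $|\xi|\le1$ and $tq(\xi)\le\delta$, where $\delta\in(0,1)$ will be chosen small. The process $\mathcal M_r=e^{i\xi\cdot Y_r+r\psi(\xi)}$ is a martingale with mean $1$ and $|\mathcal M_r|=e^{r\operatorname{Re}\psi(\xi)}$. By optional stopping, (6) and (S1),
$$\mathbb E|\mathcal M_{s\wedge\tau_x}-1|^2=\mathbb Ee^{2(s\wedge\tau_x)\operatorname{Re}\psi(\xi)}-1\le C\operatorname{Re}\psi(\xi)\,\mathbb E[\tau_x\wedge2t]\le C\delta S(t).$$
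Since $D_x$ vanishes unless $\tau_x>s$, and $D_x^2\le D_x$, the Cauchy–Schwarz inequality yields
$$\mathbb E\big[D_x|\mathcal M_s-1|\big]\le(\mathbb ED_x)^{1/2}(C\delta S(t))^{1/2}\le C\sqrt\delta\ \mathbb ED_x.$$
Also $|e^{i\xi\cdot(x-x_0)}-1|\le\frac14$ on $E$. So for small $\delta$,
$$e^{-i\xi\cdot x_0}\,\widehat{w_s}(\xi)=e^{-s\psi(\xi)}(1+\rho)\,\widehat{w_s}(0),\qquad|\rho|\le\tfrac13, \tag{10}$$
where $\rho$ depends on $s,t,\xi$.

Decrease $\delta$ if necessary. If $q=\operatorname{Re}\psi$, take $s=t$; the right side of (10) has modulus at least $\frac12\widehat{w_t}(0)$. If $q=|\psi|$, then $|s\psi|\le2\delta$, so the right side has real part at least $\frac12\widehat{w_s}(0)$, and we may average over $s$. In both cases,
$$\big|\widehat{\sigma_tQ_t\phi}\,(\xi)\big|\ge cS(t)\quad\text{on a set of measure }\mathcal V(t/\delta).$$
By (7), $\sigma_t^2\le\sigma_t\le CS(t)h$. Plancherel's formula therefore gives
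$$cS(t)^2\,\mathcal V(t/\delta)\le\int\sigma_t^2(Q_t\phi)^2dx\le CS(t)\int(Q_t\phi)^2h\,dx.$$
Choose $n$ with $2^n\ge2/\delta$. ∎

At records, the two bounds match.

**Lemma 5.** *Let $\phi$ and $n$ be as in Lemma 4. If $i=j+n$ is a record and $2^j\le t\le2^{j+1}$, then*
$$\int f(\lambda Q_t\phi)\,h\,dx\ge c\,\lambda F(\lambda a_i)\qquad\text{for all }\lambda>0.$$

*Proof.* Let $w=Q_t\phi$. Note that $m_j\le2^{Mn}m_i=2^{Mn}a_i$. By (7) and Lemmas 3 and 4,
$$\int wh\le C_1,\qquad \sup w\le C_2a_i,\qquad\int w^2h\ge c_0a_i.$$
Put $c_1=c_0/(2C_1)$. The set $\{w\le c_1a_i\}$ contributes at most $c_0a_i/2$ to the last integral. Hence
$$\int_{\{w>c_1a_i\}}wh\ge\frac{c_0}{2C_2}.$$
On $\{w>c_1a_i\}$ we have $f(\lambda w)\ge\lambda wF(c_1\lambda a_i)$. Now use (3). ∎

## 4. Proof of the two criteria

### 4.1 A necessary condition

Inequalities of the following kind are due to Brezis–Cabré, Kalton–Verbitsky and Grigor'yan–Verbitsky [BC, KV, GV]. We prove the version we need.

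**Lemma 6.** *Let $(T_r)$ be a measurable semigroup of sub-Markov kernels and $K=\int_0^\infty T_r\,dr$. Let $u,v\ge0$, with $T_rv\le v$ for all $r$. Put $\Gamma=\{v\le u<\infty,\ Kf(u)\le u\}$. Then, everywhere,*
$$K\big(f(v)\mathbf 1_\Gamma\big)\le\frac{2}{1-2^{-\alpha}}\,v.$$

*Proof.* We use the classical domination principle: if $g,w\ge0$, $T_rw\le w$ for all $r$, and $Kg\le w$ on $\{g>0\}$, then $Kg\le w$ everywhere.

To prove it, we may assume by monotone convergence that $g\le\ell<\infty$ and that $T_r$ is replaced by $e^{-\epsilon r}T_r$. For $\lambda>0$ let $U=\lambda\int_0^\infty e^{-\lambda r}T_r\,dr$. Then $\sup U1<1$, and the resolvent equation reads $Kg=U(Kg+g/\lambda)$. The bounded function
$$d=(Kg+g/\lambda-w-\ell/\lambda)^+$$
vanishes on $\{g>0\}$. The resolvent equation gives $Kg\le Ud+w+\ell/\lambda$, so $d\le Ud$ on $\{g=0\}$. Thus $d\le Ud$ everywhere, which forces $d=0$. Letting $\lambda\to\infty$ proves the principle.

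Now let $\Gamma_k=\Gamma\cap\{2^kv\le u<2^{k+1}v\}$ for $k\ge0$. These sets partition $\Gamma\cap\{v>0\}$. The inequality $K(f(u)\mathbf 1_{\Gamma_k})\le2^{k+1}v$ holds on $\Gamma_k$, hence everywhere. On $\Gamma_k$ we have $f(u)\ge2^{k(1+\alpha)}f(v)$. So $K(f(v)\mathbf 1_{\Gamma_k})\le2^{1-k\alpha}v$. Sum over $k$. ∎

Below, $I_0=[0,2)$ and $I_j=[2^j,2^{j+1})$ for $j\ge1$. Since $m_0>0$, Lemma 3 and (8) give
$$\sup Q_tg\le C_*m_j\|g\|\qquad(t\in I_j,\ j\ge0). \tag{11}$$

### 4.2 Part (i)

Here $Q_t=P_t$ and $a=SV$.

**Nonexistence.** Let $u$ be a global supersolution and let $\phi\le u_0$ be a bump. Apply Lemma 6 on $(0,\infty)\times\Omega$ with
$$T_rg(t,\cdot)=\mathbf 1_{\{r<t\}}P_r\,g(t-r,\cdot),\qquad v(t)=P_t\phi.$$
The set $\Gamma$ has full measure. Multiply the conclusion by $T^{-1}e^{-t/T}$ and integrate in $(t,x)$. The switching identity and (S1) give, for $T\ge1$,
$$\int_0^\infty e^{-s/T}\int f(P_s\phi)\,\sigma_T\,dx\,ds\le C\int\phi\,\sigma_T\,dx\le CS(T).$$
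Divide by $S(T)$ and let $T\to\infty$. By Fatou's lemma,
$$\int_0^\infty\!\!\int f(P_s\phi)\,h\,dx\,ds<\infty.$$
Lemma 5 with $\lambda=1$ gives $\sum_{i\text{ record}}2^iF(a_i)<\infty$. By Lemma 2, $\int_1^\infty F(SV)\,dt<\infty$.

**Existence.** We use a supersolution of the kind in [We, AK]. Suppose the integral is finite, and put $\rho(t)=F(2C_*m_j\|u_0\|)$ on $I_j$. By Lemma 2 and (3), $\int_0^\infty\rho\le\log2$ when $\|u_0\|$ is small. Let
$$\overline u(t)=e^{\int_0^t\rho}\,P_tu_0\le2P_tu_0.$$
By (11), $f(\overline u)\le\rho\,\overline u$. Hence $P_tu_0+\int_0^tP_{t-s}f(\overline u(s))\,ds\le\overline u(t)$. Picard iteration from $0$ increases to a global solution below $\overline u$. ∎

### 4.3 Part (ii)

Here $Q_t=\overline P_t$ and $a=SW$.

**Nonexistence.** Let $u$ be a nontrivial solution of (2), and let $\phi\le f(u)$ be a bump. Apply Lemma 6 on $\Omega$ with $T_r=e^{-r/T}P_r$ and $v=v_T=K\phi$. Since $v_T\le Kf(u)\le Gf(u)\le u$ a.e., the set $\Gamma$ has full measure. Integrate the conclusion, using $\int Kg=T\int g\,\sigma_T$. This gives
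$$\int f(v_T)\,\sigma_T\,dx\le C\int\phi\,\sigma_T\,dx\le CS(T).$$
As $T\to\infty$, $v_T\uparrow G\phi$. So Fatou's lemma gives $\int f(G\phi)\,h\,dx<\infty$.

The supports of the functions $\eta(\cdot/2^j)$ have bounded overlap, so $G\phi\ge c\sum_{j\ge0}2^j\overline P_{2^j}\phi$. Superadditivity of $f$ and Lemma 5 with $\lambda=c2^j$ yield
$$\sum_{i\text{ record}}2^iF(2^ia_i)<\infty.$$
By Lemma 2, $\int_1^\infty F(tSW)\,dt<\infty$.

**Existence.** Suppose the integral is finite. Then $\sum_i2^iF(2^im_i)<\infty$ by Lemma 2. Put $\Sigma_j=\sum_{i\ge j}2^im_i$. We have
$$\Sigma_j\le C\sup_{i\ge j}2^{(i-j)/(2\alpha')}\,2^im_i,$$
so (3) gives $F(\Sigma_j)\le C\sum_{i\ge j}2^{(i-j)/2}F(2^im_i)$. Therefore $\Sigma_0<\infty$ and
$$\sum_j2^jF(\Sigma_j)<\infty. \tag{12}$$

Let $g\ge0$ with $\|g\|\le1$. We have $G=c_\eta\int_0^\infty\overline P_t\,dt$, where $c_\eta^{-1}=\int\eta(r)\,dr/r$. Set
$$y_j=c_\eta\int_{I_j}\overline P_tg\,dt,\qquad z_j=\sum_{i\ge j}y_i,$$
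so that $z_0=Gg$. By (8) and (11), $\|y_j\|\le C2^j\|g\|$ and $\sup z_j\le C\Sigma_j\|g\|$. Telescoping with (4),
$$f(Gg)=\sum_j\big(f(z_j)-f(z_{j+1})\big)\le C\|g\|^\alpha\sum_jF(\Sigma_j)\,y_j.$$
By (12), $\|f(Gg)\|\le C\|g\|^{1+\alpha}$.

Choose $g_*>0$ on $\Omega$ with small norm, for instance a series of indicators of compact sets with small coefficients. The sequence $g_0=0$, $g_{l+1}=g_*+f(Gg_l)$ increases and satisfies $\|g_l\|\le2\|g_*\|$. Let $g$ be its limit. Then $u=Gg$ is bounded and positive in $\Omega$, and $u=Gg_*+Gf(u)$. ∎

## 5. Proof of Proposition 1

### 5.1 Half-spaces

Let $X_T=-\inf_{s\le T\mathsf e}Z_s$, where $\mathsf e$ is an independent exponential variable of mean $1$. By quasi-left-continuity, $\sigma_T(x)=\mathbb P(X_T<x_N)$. We use two standard facts.

First, the Wiener–Hopf formula [Sa, §45] states that, for every real Lévy process and $\lambda>0$,
$$\mathbb Ee^{-\lambda X_T}=\exp\Big(-\int_0^\infty e^{-s/T}\,\mathbb E\big[1-e^{\lambda Z_s};Z_s<0\big]\frac{ds}s\Big).$$
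Second, if $Z$ is not deterministic, then
$$\sup_y\mathbb P(y\le Z_s\le y+1)\le Cs^{-1/2}. \tag{13}$$
This follows from a rescaled Esseen inequality, because the real part of the exponent of $Z$ is at least $c\xi^2$ near $0$.

For $T\ge1$ put
$$\kappa(T)=\exp\Big(-\int_0^\infty(e^{-s/T}-e^{-s})\,\mathbb P(Z_s<0)\frac{ds}s\Big)\asymp\exp\Big(-\int_1^T\mathbb P(Z_s<0)\frac{ds}s\Big).$$
Let $1\le t\le T$. By the Wiener–Hopf formula, $X_T$ has the law of $X_t+\Xi$. Here $\Xi\ge0$ is an independent compound Poisson variable with $\mathbb P(\Xi=0)=\kappa(T)/\kappa(t)$. Hence
$$\frac{\sigma_T(x)}{\kappa(T)}\ge\frac{\sigma_t(x)}{\kappa(t)}\ge\sigma_1(x)>0. \tag{14}$$
For the reverse bound, take $t=1$:
$$\sigma_T(x)\le e^{x_N}\,\mathbb Ee^{-\Xi}=e^{x_N}\kappa(T)\exp\int_0^\infty(e^{-s/T}-e^{-s})\,\mathbb E[e^{Z_s};Z_s<0]\,\frac{ds}s.$$
The last integral is bounded in $T$. This follows from (13), or directly if $Z$ is deterministic. Thus $\sigma_T(x)\asymp\kappa(T)$ for each fixed $x\in\Omega$.

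By (B), there is $\delta>0$ such that $\kappa(\lambda t)\ge c\lambda^{\delta-1}\kappa(t)$ for all $\lambda,t\ge1$. Splitting the integral that defines $\sigma_{\lambda t}$ at $s=3t$, and using (6), gives
$$S_x(3t)\ge\sigma_{\lambda t}(x)-\frac{e^3}{\lambda}\sigma_t(x)\ge\big(c_x\lambda^{\delta-1}-C_x\lambda^{-1}\big)\kappa(t).$$
For a large fixed $\lambda$ the bracket is positive. Since also $S(3t)\le S(t)\le2\sigma_t(\omega)$, we get $S\asymp\kappa$. This proves (5) and (S1), and (14) gives (S2). ∎

### 5.2 Cones

The argument follows the pattern of boundary Harnack estimates for jump processes [BKK]. Monotonicity for $\preceq$ replaces all regularity assumptions.

**The scale.** Write $\nu_R=\nu(R\omega+\Omega)$. Since $0\notin\Omega$, the set $R\omega+\Omega$ misses $B(0,R)$. So (C) gives $\nu_R\asymp H(R)$, and both tend to $0$. The definition of $H$ gives $H(r)\le CH(2r)$.

For $r\ge1$ let $\theta=\inf\{s:|Y_s|\ge r\}$. Take a smooth $\chi\ge0$ with $\chi(0)=0$ and $\chi=1$ outside $B(0,1)$. Dynkin's formula for $\chi(\cdot/r)$ gives
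$$\mathbb P(\zeta=\theta)\le C_0H(r)\,\mathbb E\zeta \tag{15}$$
for every bounded stopping time $\zeta\le\theta$.

Fix $0<\epsilon_0<\min(H(1),1/(6C_0))$. For each $t\ge1$ choose $r=r(t)\ge1$ with
$$c\le tH(r)\le\epsilon_0, \tag{16}$$
where $c>0$ does not depend on $t$. The least power of $2$ satisfying the upper bound will do. By (15), $\mathbb P(\theta>3t)\ge\frac12$.

**Lower bound.** Let $R\ge1$ be arbitrary, and let $\vartheta$ be the time of the first jump of $Y$ that belongs to $R\omega+\Omega$. If $\vartheta\le\tau_x$, then $x+Y_{\vartheta-}\in\overline\Omega$. Hence $x+Y_\vartheta\in R\omega+\Omega$ and $\vartheta<\tau_x$. By the compensation formula,
$$\Pi:=\mathbb E[e^{-\vartheta/t};\vartheta\le\tau_x]=\nu_R\,\mathbb E\int_0^{\vartheta\wedge\tau_x}e^{-s/t}ds.$$
Splitting $\sigma_t(x)=t^{-1}\mathbb E\int_0^{\tau_x}e^{-s/t}ds$ at $\vartheta$ gives $\sigma_t(x)\le\Pi/(t\nu_R)+\Pi$. By the strong Markov property at $\vartheta$ and monotonicity, for $T\ge t$,
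$$\sigma_T(x)\ge\Pi\,\sigma_T(R\omega),\qquad S_x(3t)\ge\Pi\,S_{R\omega}(3t),\qquad\text{with }\ \Pi\ge\frac{t\nu_R}{1+t\nu_R}\,\sigma_t(x). \tag{17}$$

First take $t=1$. Given $y\in\Omega$, choose $R$ with $y\preceq R\omega$. Then (17) shows that $\sigma_T(x)\ge c_{x,y}\,\sigma_T(y)$ for all $T\ge1$.

From now on let $t\ge1$ be arbitrary and $R=4r(t)$. Then $t\nu_R\ge c$ and $S_{R\omega}(3t)\ge\mathbb P(\theta>3t)\ge\frac12$. So (17) gives $S_x(3t)\ge c\,\sigma_t(x)$. In particular $\sigma_t(\omega)\asymp S(t)$. Together with the previous paragraph, this proves (S1).

**Upper bound.** Let $T\ge t$ and $g=\sigma_T$. For $\zeta=\theta\wedge t\wedge\tau_x$, the strong Markov property gives
$$g(x)=\mathbb E[1-e^{-\zeta/T}]+\mathbb E\big[e^{-\zeta/T}g(x+Y_\zeta)\big]. \tag{18}$$
Put $\Lambda=\int_{|y|>2r}g(2r\omega+y)\,\nu(dy)$.

Take $x=\omega$. By (6) and (S1), $\mathbb E\zeta\le CtS(t)$. By (15) and (16),
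$$\mathbb P(\zeta<\tau_\omega)\le S(t)+\mathbb P(\zeta=\theta)\le CS(t).$$
Only the event $\{\zeta<\tau_\omega\}$ contributes to the last term of (18). If $|Y_\zeta|\le3r$, then $\omega+Y_\zeta\preceq R\omega$. Otherwise $Y$ makes a jump $y$ with $|y|>2r$ at time $\zeta$, and $\omega+Y_\zeta\preceq2r\omega+y$. By the compensation formula, this second case contributes at most $\Lambda\,\mathbb E\zeta$. Hence
$$g(\omega)\le CS(t)\big(t/T+g(R\omega)+t\Lambda\big).$$

Now take $x=R\omega$. Then $\zeta=\theta\wedge t$, and $\zeta=t$ with probability at least $\frac12$. A jump $y$ with $|y|>2r$ at a time $s\le\zeta$ forces $s=\zeta$, and then $R\omega+Y_\zeta\succeq2r\omega+y$. So (18) and the compensation formula give
$$g(R\omega)\ge c\,(t/T+t\Lambda).$$

The last two displays show that
$$\sigma_T(\omega)\le CS(t)\,\sigma_T(R\omega). \tag{19}$$
By (17) and (19),
$$\sigma_T(x)\ge c\,\sigma_t(x)\,\sigma_T(R\omega)\ge c\,\sigma_t(x)\,S(T)/S(t).$$
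This is (S2). Proposition 1, and with it the Theorem, is proved. ∎

### 5.3 The exponent $\gamma$ for stable operators in cones

Let $Y$ be strictly $\beta$-stable, with $\Omega\neq\mathbb R^N$ and $\nu(\Omega)>0$. By scaling, $H(r)=H(1)r^{-\beta}$ and $\nu_r=\nu_1r^{-\beta}$. Here $\nu_1>0$, because $\Omega=\bigcup_{\epsilon>0}(\epsilon\omega+\Omega)$. So (C) holds, and in (16) we may take $r=r_0t^{1/\beta}$.

By scaling and (S1), $\sigma_T(R\omega)=\sigma_{T/t}(4r_0\omega)\asymp S(T/t)$. Then (17) and (19) give $S(T)\asymp S(t)S(T/t)$ for $1\le t\le T$. Thus $s\mapsto\log S(e^s)$ is additive up to a bounded error, and hence linear up to a bounded error. This means $S\asymp t^{-\gamma}$ for some $\gamma\ge0$. Finally, $\int_0^tS\le CtS(t)$ forces $\gamma<1$.

## 6. The condition in (B) cannot be dropped

Let $\Omega=(0,\infty)$ and $Lu=\ell u'+J*u-u$, where $J(y)=3(1+y)^{-4}\mathbf 1_{\{y>0\}}$ and $\ell$ is large. The process $Y$ jumps to the right and drifts to the left with speed $\ell$.

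Since $J$ has a finite second moment, $V\asymp t^{-1/2}$. One early jump larger than $\ell t$ ensures survival up to time $t$, so $S(t)\ge ct^{-3}$. For $p=5/4$, the integral in (i) therefore dominates $c\int_1^\infty t^{-7/8}dt=\infty$.

Nevertheless a global supersolution exists. Let $z=1+t+x$ and $w=z^{-4}\mathbf 1_{\{x>0\}}$. Splitting the convolution at $y=z/2$ gives, for $x>0$,
$$J*w-w\le C_1z^{-5}+C_1(1+t)^{-3}w,$$
with $C_1$ independent of $\ell$. Also $\partial_tw-\ell\,\partial_xw=4(\ell-1)z^{-5}$, and $z^{-5}=w^{5/4}$. If $4(\ell-1)\ge C_1+1$, then
$$u=\exp\big(-\tfrac12C_1(1+t)^{-2}\big)\,w$$
satisfies $\partial_tu-Lu\ge u^{5/4}$ in $(0,\infty)\times\Omega$.
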